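# One exact sequence and a Casimir operator: a short proof of the Baine–Fell–Romanov–Sherman–Williamson theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baine, Fell, Romanov, Sherman and Williamson study the functor that restricts a representation of a reductive group to a regular subgroup $\alpha_p$ and then semisimplifies. They determine how its values on standard modules transform under the extended affine Weyl group (Theorem A). They also show that it sends the extended principal block to super vector spaces (Theorem B). We give short proofs of both theorems in all types. Theorem A is read off from one four-term exact sequence, and Theorem B follows from it by means of the Casimir operator of $\mathfrak{sl}_2$. We use no support varieties, tilting modules, translation functors or derived categories.

## 1. Introduction

### Setting

Let $k$ be an algebraically closed field of characteristic $p$. Let $G$ be a connected reductive group over $k$, not a torus, with simply connected derived group and Lie algebra $\mathfrak g$. Assume that $p$ exceeds the Coxeter number, so that $p$ is odd.

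Fix a maximal torus $T$ and a Borel subgroup $B\supset T$, whose roots are the negative ones. Write $\mathfrak X\supset\mathfrak X_+$ for the weights and the dominant weights. The finite Weyl group $W_f$ acts on $\mathfrak X$ by $w\cdot\lambda=w(\lambda+\rho)-\rho$. The extended affine Weyl group $W^{\rm ext}$ acts by the maps $\lambda\mapsto w\cdot\lambda+p\mu$, with $w\in W_f$ and $\mu\in\mathfrak X$. The affine Weyl group $W$ is the subgroup with $\mu$ in the root lattice.

For $\lambda\in\mathfrak X_+$, let $\Delta_\lambda,\nabla_\lambda,L_\lambda$ be the standard, costandard and simple modules. The *extended principal block* $\operatorname{Rep}_0^{\rm ext}(G)$ consists of the finite-dimensional modules whose composition factors have highest weights in $W^{\rm ext}\cdot0$.

Let $K\subset G$ be a principal $SL_2$ subgroup with maximal torus $T\cap K$ and Borel subgroup $B\cap K$. Let $U_K\cong\mathbb G_a$ be the unipotent radical of $B\cap K$. The subgroup $H$ and the operator $\eta$ are one of the following:

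- $H\cong\alpha_p$ is the Frobenius kernel of $U_K$, and $\eta=e$ is a basis vector of $\operatorname{Lie}U_K$;
- $H=U_K(\mathbb F_p)=\langle\sigma\rangle\cong C_p$, and $\eta=\sigma-1$.

In both cases an $H$-module is a module over $k[\eta]/(\eta^p)$, and *free* will always mean free over this algebra. The finite-dimensional indecomposables are the Jordan blocks $J_1,\dots,J_p$, where $\dim J_d=d$.

Let $\Phi:\operatorname{Rep}(H)\to\operatorname{Ver}_p$ be the semisimplification functor. We apply it to $G$-modules by restriction. It is additive and symmetric monoidal, kills $J_p$, and sends $J_1,\dots,J_{p-1}$ to the distinct simple objects. The parity shift is $\Pi=\Phi(J_{p-1})\otimes-$, and $\Pi^2\cong\mathrm{id}$. The subcategory $\operatorname{sVec}$ consists of the sums of copies of $\Phi(J_1)$ and $\Phi(J_{p-1})$.

### The theorems

The following are the main results of [BFRSW].

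**Theorem A.** *Let $H$ be $\alpha_p$ or $C_p$. Suppose that $\lambda$ and $\lambda'=w\cdot\lambda+p\mu$ are dominant, where $w\in W_f$ and $\mu\in\mathfrak X$. Then there are natural isomorphisms*
$$\Phi(\nabla_{\lambda'})\cong\Pi^{\ell(w)}\Phi(\nabla_\lambda),\qquad \Phi(\Delta_{\lambda'})\cong\Pi^{\ell(w)}\Phi(\Delta_\lambda).$$
*In particular:*

1. *$\Phi(\Delta_\lambda)\cong\Pi\Phi(\Delta_{s\cdot\lambda})$ for every reflection $s\in W$ with $s\cdot\lambda$ dominant;*
2. *$\Phi(\Delta_\lambda)\cong\Phi(\Delta_{\lambda+p\mu})$ for every dominant $\mu$.*

**Theorem B.** *If $H\cong\alpha_p$, then $\Phi(\operatorname{Rep}^{\rm ext}_0(G))\subseteq\operatorname{sVec}$.*

The word "natural" refers to the equivariance properties given in [BFRSW, Corollary 3.3 and Lemma 3.8]. We state and prove them in §6.

### Previous proofs

The only earlier proofs I know are those of [BFRSW]. They consist of three separate arguments.

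- For A(1), they first show that $\Phi$ kills all singular blocks (§3.1). This uses tilting resolutions and the support variety results of Jantzen [J1] and Suslin–Friedlander–Bendel [SFB]. They then apply wall-crossing functors. Their geometric alternative to support varieties (§3.4) excludes types $G_2$, $F_4$ and $E_8$.
- For A(2), they multiply by an $H$-invariant section of a line bundle on $G/B$ and use a Čech complex (§§3.2–3.3). This draws on ideas of Serganova and Sherman [SS].
- For B, they refine Theorem A in the stable category of $\mathbb G_m\ltimes\alpha_p$, using the Iwahori–Matsumoto length formula (§4). They prove that a certain triangulated subcategory is semisimple, and conclude with Rickard's description of the stable category as a quotient of the derived category.

Their §5.1 gives another route through complexes of tilting modules. It relies on the same vanishing theorem and graded calculations.

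### What is new

The theorems are theirs, as are the invariant section and the idea of using a Čech complex. The contribution here is to remove the first and third arguments.

1. **The sequence that proves A(2) also proves A(1).** In [BFRSW] it is applied only to line bundles whose higher cohomology is killed by $\Phi$. We apply it also to line bundles whose only cohomology is a costandard module in degree one. As in Demazure's proof of Bott's theorem [D], it is then enough to treat the simple reflections of $W_f$. Vanishing on singular blocks is not needed, and follows afterwards in all types.
2. **Theorem B follows from the ungraded Theorem A.** For $\mathfrak{sl}_2$-modules, the Casimir operator shows that the condition $\Phi(V)\in\operatorname{sVec}$ passes from any two terms of a short exact sequence to the third.

No result of [BFRSW] is assumed below.

## 2. Standard facts

Put $X=G/B$, with base point $x_0$. Write $H^i(\lambda)=H^i(X,\mathcal O(\lambda))$. Thus $H^0(\lambda)=\nabla_\lambda\neq0$ if $\lambda$ is dominant, and $H^0(\lambda)=0$ otherwise. We use four textbook results.

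**(F1) Kempf vanishing** [J2, II.4.5]. If $\lambda$ is dominant, then $H^i(\lambda)=0$ for $i>0$.

**(F2) The rank one step of Bott's theorem** [J2, II.5.4]. Let $\alpha$ be a simple root. If $0\le\langle\nu,\alpha^\vee\rangle\le p-1$, then $H^{i+1}(s_\alpha\cdot\nu)\cong H^i(\nu)$ as $G$-modules for all $i$. If $\langle\nu,\alpha^\vee\rangle=-1$, then all $H^i(\nu)$ vanish.

**(F3) Linkage** [J2, II.6.13]. The composition factors of $\nabla_\lambda/L_\lambda$ are modules $L_\mu$ with $\mu<\lambda$ and $\mu\in W\cdot\lambda$.

**(F4) Regularity** ([Sp, §5], [St, §3.7]). The only Borel subgroup whose Lie algebra contains the regular nilpotent element $e$ is $B$. Likewise, $B$ is the only Borel subgroup containing the regular unipotent element $\sigma$. Equivalently, the vector field $e$ on $X$ vanishes only at $x_0$, and $\sigma$ fixes only $x_0$.

We also recall some linear algebra.

**Lemma 1.**

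(a) *An $H$-module of any dimension is free if and only if $\ker\eta=\operatorname{im}\eta^{p-1}$. In particular, summands of free modules are free.*

(b) *Let $0\to M'\to M\to M''\to0$ be an exact sequence of finite-dimensional $H$-modules. If two terms are free, so is the third. If $M''$ is free, then $\Phi(M')\to\Phi(M)$ is an isomorphism.*

(c) *If $M$ is free in such a sequence, then $\Phi(M')\cong\Pi\Phi(M'')$. This isomorphism is natural in the sequence and compatible with tensoring the sequence by a fixed module.*

*Proof.* (a) Necessity is clear. Conversely, choose elements $m_i$ such that the $\eta^{p-1}m_i$ form a basis of $\ker\eta$. Induction on $n\le p$ shows that the $\eta^jm_i$ with $p-n\le j<p$ form a basis of $\ker\eta^n$.

(b) Free modules of finite rank are projective and injective, so the sequence splits in each case.

(c) This is Schanuel's lemma. Compare the given sequence with
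$$0\to J_{p-1}\otimes M''\to J_p\otimes M''\to M''\to0.$$
Both middle terms are free, so the identity of $M''$ lifts in both directions. The induced maps on the left terms are unique up to maps factoring through a free module, and $\Phi$ kills such maps. This gives the isomorphism and both compatibilities. ∎

## 3. The exact sequence

**Lemma 2.** *Every closed point $x\ne x_0$ of $X$ has an $H$-stable affine open neighbourhood $U$ with a function $a\in\mathcal O(U)$ such that $\eta^{p-1}a=1$.*

*Proof.* It is enough to find a function $u$ on an $H$-stable affine neighbourhood such that $b=\eta^{p-1}u$ is nonzero at $x$. Indeed, $b$ is $H$-invariant, so we may shrink to $\{b\neq0\}$ and take $a=u/b$.

For $\alpha_p$, every open set is stable. By (F4) there is a function $y$ near $x$ with $y(x)=0$ and $(ey)(x)\neq0$. Take $u=y^{p-1}$. The Leibniz rule gives $b(x)=(p-1)!\,(ey)(x)^{p-1}\neq0$.

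For $C_p$, the orbit of $x$ has $p$ points by (F4). It lies in an affine open set because $X$ is projective, and we make this set stable by intersecting its translates. Take $u$ equal to $1$ at $x$ and to $0$ on the rest of the orbit. Since $\eta^{p-1}=1+\sigma+\dots+\sigma^{p-1}$, we get $b(x)=1$. ∎

**Proposition 3.** *Let $\lambda\in\mathfrak X$ satisfy $H^i(\lambda)=0$ for $i\ge2$. Suppose that $\mu$ and $\lambda+p\mu$ are dominant. Then there is an exact sequence of finite-dimensional $H$-modules*
$$0\to H^0(\lambda)\to\nabla_{\lambda+p\mu}\to F\to H^1(\lambda)\to0\tag{$*$}$$
*in which $F$ is free.*

*Proof.* Choose a section $v\in\nabla_\mu$ that is nonzero at $x_0$, by translating any nonzero section. Put
$$t=v^p\quad\text{if }H\cong\alpha_p,\qquad t=\prod_{i=0}^{p-1}\sigma^iv\quad\text{if }H\cong C_p.$$
Then $t$ is an $H$-invariant section of $\mathcal O(p\mu)$ whose zero set $Z$ avoids $x_0$. It gives an exact sequence of $H$-equivariant coherent sheaves
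$$0\to\mathcal O(\lambda)\xrightarrow{\,t\,}\mathcal O(\lambda+p\mu)\to\mathcal Q\to0,$$
with $\mathcal Q$ supported on $Z$. The long exact sequence and (F1) give $(*)$, with $F=H^0(X,\mathcal Q)$. They also give $H^i(X,\mathcal Q)\cong H^{i+1}(\lambda)=0$ for $i\geq1$.

Cover $Z$ by finitely many open sets $U_1,\dots,U_n$ as in Lemma 2. Their union contains the support of $\mathcal Q$, so their Čech complex computes the cohomology of $\mathcal Q$. We obtain an exact sequence of $H$-modules
$$0\to F\to C^0\to\cdots\to C^{n-1}\to0.$$

Each $C^j$ is a direct sum of modules $\mathcal Q(U)$, where $U$ is an intersection of some of the $U_i$. Such a $U$ carries a function $a$ with $\eta^{p-1}a=1$. If $m\in\mathcal Q(U)$ and $\eta m=0$, then
$$m=(\eta^{p-1}a)\,m=\eta^{p-1}(am).$$
By Lemma 1(a), each $C^j$ is free. The sequence therefore splits, starting from the right. Hence $F$ is a summand of $C^0$, and is free. ∎

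## 4. Proof of Theorem A

**Translations.** Let $\lambda$ and $\mu$ be dominant. By (F1), Proposition 3 applies and $H^1(\lambda)=0$. Lemma 1(b) gives
$$\Phi(\nabla_{\lambda+p\mu})\cong\Phi(\nabla_\lambda).\tag{4.1}$$
Every weight is a difference of dominant weights. Hence the isomorphism class of $\Phi(\nabla_\lambda)$ depends only on $\lambda$ modulo $p\mathfrak X$. For an arbitrary $\lambda\in\mathfrak X$, let $\varphi(\lambda)$ be this class, computed at any dominant weight congruent to $\lambda$.

**Reflections.** Let $s\in W_f$ be a simple reflection. We claim that $\varphi(s\cdot\nu)=\Pi\varphi(\nu)$ for all $\nu\in\mathfrak X$.

Both sides depend only on $\nu$ modulo $p\mathfrak X$. Since the derived group is simply connected, we may assume that $\nu$ is *restricted*, meaning that $0\le\langle\nu,\alpha^\vee\rangle\le p-1$ for all simple $\alpha$. Then $s\cdot\nu$ is not dominant. By (F1) and (F2), the only nonzero cohomology of $\mathcal O(s\cdot\nu)$ is $H^1(s\cdot\nu)\cong\nabla_\nu$.

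Choose a dominant $\mu$ with $s\cdot\nu+p\mu$ dominant. For $\lambda=s\cdot\nu$, the sequence $(*)$ reads
$$0\to\nabla_{s\cdot\nu+p\mu}\to F\to\nabla_\nu\to0.$$
Lemma 1(c) gives
$$\Phi(\nabla_{s\cdot\nu+p\mu})\cong\Pi\Phi(\nabla_\nu),\tag{4.2}$$
which is the claim.

**Conclusion.** Writing $w$ as a product of simple reflections, we get
$$\varphi(w\cdot\lambda+p\mu)=\Pi^{\ell(w)}\varphi(\lambda).$$
This is the formula for costandard modules.

Let $w_0$ be the longest element of $W_f$, and put $\lambda^*=-w_0\lambda$. Then $\Delta_\lambda=(\nabla_{\lambda^*})^*$ and $(w\cdot\lambda+p\mu)^*=(w_0ww_0)\cdot\lambda^*+p\mu^*$. Both $\Phi$ and $\Pi$ commute with duality, so the formula for standard modules follows.

Part (2) is the case $w=1$. Part (1) holds because the linear part of a reflection in $W$ is a reflection in $W_f$, and so has odd length. ∎

For example, take $G=SL_2$, $\mu=1$ and $0\le\nu\le p-2$. The sequence behind (4.2) is then $0\to J_{p-1-\nu}\to J_p\to J_{\nu+1}\to0$.

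## 5. Proof of Theorem B

Now $H\cong\alpha_p$. Since $p$ is odd, $\operatorname{Lie}K\cong\mathfrak{sl}_2$. Extend $e$ to a basis $e,h,f$ with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. The Casimir element
$$c=(h+1)^2+4fe$$
is central in the enveloping algebra of $\mathfrak{sl}_2$. A finite-dimensional $\mathfrak{sl}_2$-module $V$ is therefore the direct sum of the generalised eigenspaces $V[z]$ of $c$, for $z\in k$. Each $V[z]$ is a submodule, and each functor $V\mapsto V[z]$ is exact.

The next lemma is an elementary calculation. For much fuller information on Jordan types of $\mathfrak{sl}_2$-modules, see [F, Sta].

**Lemma 4.** *Suppose that $e^p=0$ on $V$. If $e$ has a Jordan block of size $d<p$ on $V[z]$, then $z=d^2$ in $k$.*

*Proof.* We may assume $V=V[z]$. Put $N_d=\ker e\cap\operatorname{im}e^{d-1}$. These subspaces are stable under $h$ and $c$, and $\dim N_d/N_{d+1}$ is the number of blocks of size $d$.

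Let $m=e^{d-1}m'\in N_d$, so that $e^dm'=0$. The identity $[e^d,f]=d(h+1-d)e^{d-1}$ gives
$$d(h+1-d)m=e^dfm'.$$
The left side lies in $\ker e$, so this vector lies in $N_{d+1}$. Since $d\ne0$ in $k$, the operator $h+1$ acts on $N_d/N_{d+1}$ as $d$. On $\ker e$ we have $c=(h+1)^2$. Hence $c$ acts as $d^2$ on the nonzero space $N_d/N_{d+1}$. ∎

For $0<d<p$, we have $d^2=1$ in $k$ exactly when $d$ is $1$ or $p-1$. So Lemma 4 shows that
$$\Phi(V)\in\operatorname{sVec}\quad\Longleftrightarrow\quad\bigoplus_{z\neq1}V[z]\ \text{ is free.}$$
The direct sum on the right is an exact functor of $V$. By Lemma 1(b), if two terms of a short exact sequence of $G$-modules are sent to $\operatorname{sVec}$, then so is the third.

Let $\lambda\in W^{\rm ext}\cdot0$ be dominant. Since $\nabla_0=k$, Theorem A gives $\Phi(\nabla_\lambda)\in\operatorname{sVec}$. Only finitely many dominant weights lie below $\lambda$. By induction and (F3), we may therefore assume that $\Phi(\nabla_\lambda/L_\lambda)\in\operatorname{sVec}$. It follows that $\Phi(L_\lambda)\in\operatorname{sVec}$.

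Every module in $\operatorname{Rep}_0^{\rm ext}(G)$ is an iterated extension of these $L_\lambda$. This proves Theorem B. ∎

## 6. Naturality in Theorem A

Let $H$ be either subgroup. For a $G$-module $V$, the centraliser $C_G(H)$ acts on $\Phi(V)$ by functoriality. The Lie algebra object $\Phi(\mathfrak g)$ also acts, through the image of the map $\mathfrak g\otimes V\to V$. We show that the isomorphisms of Theorem A can be taken to respect both actions, up to the necessary twist by a central character. The reason is that (4.1) and (4.2) come from constructions that do not involve $H$.

**Proposition 5.** *Let $\mu$ be dominant.*

(a) *Evaluation at $x_0$ is a $B$-map $\operatorname{ev}:\nabla_{p\mu}\to k_{p\mu}$, and $\Phi(\operatorname{ev})$ is an isomorphism.*

(b) *For dominant $\lambda$, multiplication is a $G$-map $\nabla_\lambda\otimes\nabla_{p\mu}\to\nabla_{\lambda+p\mu}$, and $\Phi$ sends it to an isomorphism.*

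(c) *For $s,\nu,\mu$ as in (4.2), there is an exact sequence of $G$-modules*
$$0\to\nabla_{s\cdot\nu+p\mu}\to E\to\nabla_\nu\otimes\nabla_{p\mu}\to0$$
*with $E$ free over $H$.*

*Proof.* By Proposition 3 with $\lambda=0$, the module $P=\nabla_{p\mu}/kt$ is free. So $\Phi$ sends $t:k\to\nabla_{p\mu}$ to an isomorphism. Part (a) follows because $\operatorname{ev}(t)\neq0$. Part (b) follows because multiplication composed with $\mathrm{id}\otimes t$ is the map that induces (4.1).

For (c), put $\lambda=s\cdot\nu$. Let $\mathcal N$ be the kernel of the $G$-equivariant surjection $\mathcal O(\lambda)\otimes\nabla_{p\mu}\to\mathcal O(\lambda+p\mu)$. Taking cohomology gives the stated sequence, with $E=H^1(X,\mathcal N)$.

Dividing the source and target of this surjection by $\mathcal O(\lambda)\otimes t$ and its image gives
$$0\to\mathcal N\to\mathcal O(\lambda)\otimes P\to\mathcal Q\to0.$$
Its cohomology sequence is $0\to F\to E\to\nabla_\nu\otimes P\to0$. Both ends are free, so $E$ is free. ∎

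By (b), (c) and the compatibilities in Lemma 1(c), we have isomorphisms
$$\Phi(\nabla_{\lambda+p\mu})\cong\Phi(\nabla_\lambda)\otimes\Phi(\nabla_{p\mu}),\qquad 
\Phi(\nabla_{s\cdot\nu+p\mu})\cong\Pi\Phi(\nabla_\nu)\otimes\Phi(\nabla_{p\mu})\tag{6.1}$$
that respect both actions. It remains to identify the actions on $\Phi(\nabla_{p\mu})$, which is the unit object by (a).

By (F4) we have $C_G(H)\subset B$, so $C_G(H)$ acts through the character $p\mu$. The action of $\Phi(\mathfrak g)$ is, up to a scalar, the image under $\Phi$ of the functional $\xi\mapsto\operatorname{ev}(\xi t)$ on $\mathfrak g$. For $\alpha_p$ this functional is zero, because $t$ is a $p$-th power. For $C_p$, the Leibniz rule makes it a multiple of
$$\xi\mapsto\sum_{i=0}^{p-1}\big((\operatorname{Ad}(\sigma^{-i})\xi)\,v\big)(x_0).$$
This lies in $\eta^{p-1}\mathfrak g^*$, so it factors through a free module. In both cases $\Phi(\mathfrak g)$ acts by zero.

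The elements $e$ and $\sigma$ have a nontrivial component for every negative simple root. Hence the roots, viewed as characters of $B$, are trivial on $C_G(H)$. In each isomorphism (6.1), the twist $p\mu$ therefore agrees on $C_G(H)$ with the difference of the two highest weights. Using (6.1) in place of (4.1) and (4.2) in §4, we obtain
$$\Phi(\nabla_{\lambda'})\cong\Pi^{\ell(w)}\Phi(\nabla_\lambda)\otimes k_{\lambda'-\lambda},$$
equivariantly for $C_G(H)$ and $\Phi(\mathfrak g)$, where $\Phi(\mathfrak g)$ acts trivially on the last factor.

In A(1) the twist is trivial, since $\lambda'-\lambda$ lies in the root lattice. In A(2), for $H\cong\alpha_p$, the isomorphism $\Phi(\nabla_\lambda)\to\Phi(\nabla_{\lambda+p\mu})$ is homogeneous of weight $\langle p\mu,2\rho^\vee\rangle$ for the torus of $K$, since the maps in (a) and (b) are $T$-equivariant. Dualising gives the statements for standard modules. These include all the equivariance properties asserted in [BFRSW, Corollary 3.3 and Lemma 3.8].

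## 7. Singular blocks

The vanishing theorem from which [BFRSW] start is now a corollary, with no restriction on the type of $G$.

**Corollary 6.** *Let $H$ be $\alpha_p$ or $C_p$. Let $\lambda$ be dominant, with $\langle\lambda+\rho,\beta^\vee\rangle\in p\mathbb Z$ for some root $\beta$. Then $\Phi(\nabla_\lambda)=0$ and $\Phi(L_\lambda)=0$.*

*Proof.* Choose $w\in W_f$ such that $\alpha=w\beta$ is simple. Then $w\cdot\lambda$ is congruent modulo $p\mathfrak X$ to a weight $\nu$ with $\langle\nu,\alpha^\vee\rangle=-1$. All $H^i(\nu)$ vanish by (F2). So $(*)$ shows that $\nabla_{\nu+p\mu}$ is free whenever $\mu$ and $\nu+p\mu$ are dominant. Theorem A gives $\Phi(\nabla_\lambda)=0$. The statement for $L_\lambda$ follows by induction from (F3) and Lemma 1(b). ∎
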